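\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PP}[1]{\textnormal{Pr}\!\left\{#1\right\}}
\newcommand{\fdp}{\textnormal{FDP}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\vol}{vol}

\title{An elementary proof of the simultaneous bound on the\\
false discovery proportion for sorted p-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{KR20} showed that a constant multiple of the regularized
Benjamini--Hochberg estimate bounds the false discovery proportion (FDP) along
the whole path of sorted p-values, with probability at least $1-\alpha$. Their
proof compares the empirical process with a Poisson process and requires
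$\alpha\le 0.31$. We give a short, self-contained proof with the same constant
and the same assumptions on the p-values. It consists of a comparison of
volumes in two cubes, which is an elementary form of a martingale argument of
\citet{R24}, and one application of the Cauchy--Schwarz inequality. The proof
works for every $\alpha\in(0,1)$, confirming what Katsevich and Ramdas observed
numerically, and for every value of the regularization.

\medskip\noindent
\textbf{Keywords:} false discovery proportion, multiple testing, simultaneous
inference, order statistics, boundary crossing.
\end{abstract}

\section{Introduction}

\subsection{Multiple testing along the sorted path}

Let $p_1,\dots,p_n$ be p-values for hypotheses indexed by
$[n]\equiv\{1,\dots,n\}$, and let $\cH_0\subseteq[n]$ index the true nulls. A
nonempty rejection set $\cR\subseteq[n]$ has false discovery proportion
\[
\fdp(\cR)\equiv\frac{|\cR\cap\cH_0|}{|\cR|}.
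\]
We write $x_{(1)}\le x_{(2)}\le\cdots$ for the sorted coordinates of a vector
$x$. The procedure of \citet{BH95} reports one of the nested sets
\begin{equation}\label{path}
\cR_k\equiv\{j:p_j\le p_{(k)}\},\qquad k\in[n],
\end{equation}
and controls the mean of its FDP. An analyst who wants to pick $k$ after
looking at the data needs a bound that holds for all $k$ at once, in the sense
of \citet{GW06} and \citet{GS11}.

Theorem~1 of \citet{KR20} (KR) gives such a bound. If the null p-values are
independent and superuniform, and $\alpha\le0.31$, then with probability at
least $1-\alpha$,
\begin{equation}\label{KR}
|\cR_k\cap\cH_0|\le
\frac{\log(1/\alpha)}{\log(1+\log(1/\alpha))}\,(1+np_{(k)})
\quad\text{for all }k\in[n].
\end{equation}
This theorem is our subject. KR also treat pre-ordered, interactive and online
paths, for which a forward supermartingale gives the bounds directly, and we do
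not revisit those. For the sorted path they need a separate and considerably
longer argument. We know of no other proof of \eqref{KR}, and later work quotes
it with a restriction on $\alpha$ \citep{GHS21,MBR23,G26}.

\subsection{A proof by comparing volumes}

For uniform p-values, the probability that \eqref{KR} fails is the relative
volume of a subset of a cube. We cut this subset into pieces according to the
last $k$ at which the bound fails. We then enlarge the cube by allowing the
coordinates to be slightly negative. Each piece grows by an explicit factor, and
the pieces remain disjoint. For a suitable enlargement, Cauchy--Schwarz shows
that every one of these factors is at least $1/\alpha$ times the factor by which
the cube grows. Hence the pieces filled at most a fraction $\alpha$ of the
original cube.

The ratio of these two factors is the reverse martingale that \citet{R24} used
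to prove the Dvoretzky--Kiefer--Wolfowitz--Massart inequality, and our argument
grew out of his. What we add is the observation that one explicit choice of its
parameter yields exactly the constant in \eqref{KR}, together with an elementary
treatment of both steps.

Section~\ref{sec:ill} shows the idea for $n=2$. Section~\ref{sec:main} states
the theorem and its two lemmas, and Section~\ref{sec:comp} relates them to
earlier work. Complete proofs are in Appendices~\ref{app:thm}
and~\ref{app:lem}.

\section{An illustration with two hypotheses}\label{sec:ill}

Fix thresholds $0<u_1\le u_2\le2$, and consider the points of the square
$[0,2]^2$ with $x_{(1)}<u_1$ or $x_{(2)}<u_2$. They form two disjoint pieces.
In the first, one coordinate is below $u_1$ and the other is at least $u_2$. In
the second, both are below $u_2$. The areas are
\[
2(2-u_2)\,u_1\qquad\text{and}\qquad u_2^2 .
\]
In the larger square $[-\mu,2]^2$, the same descriptions give disjoint pieces
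with areas
\[
2(2-u_2)\,(u_1+\mu)\qquad\text{and}\qquad(u_2+\mu)^2 .
\]
So piece $k$ has grown by the factor $(1+\mu/u_k)^k$. The coefficient
$2(2-u_2)$ cancels from this ratio. Its analogues for larger $n$ also cancel,
so we never need to evaluate them.

\section{Main result}\label{sec:main}

\subsection{The FDP bound at every confidence level}

Throughout, fix $\alpha\in(0,1)$ and a regularization $a>0$, and set
\begin{equation}\label{constants}
L\equiv\log(1/\alpha),\qquad \ell\equiv L/a,\qquad
c\equiv\frac{\ell}{\log(1+\ell)}>1 .
\end{equation}
Let $V(t)\equiv|\{j\in\cH_0:p_j\le t\}|$.

\begin{theorem}\label{thm}
Suppose that the null p-values are independent and satisfy
$\PP{p_j\le t}\le t$ for all $j\in\cH_0$ and $t\in[0,1]$. Then
\begin{equation}\label{envelope}
\PP{V(t)\le c\,(a+nt)\textnormal{ for all }t\in[0,1]}\ge1-\alpha .
\end{equation}
In particular, the sets \eqref{path} satisfy
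\begin{equation}\label{fdpbound}
\PP{\fdp(\cR_k)\le\frac{\lfloor c\,(a+np_{(k)})\rfloor}{|\cR_k|}
\textnormal{ for all }k\in[n]}\ge1-\alpha .
\end{equation}
\end{theorem}

\begin{remark}
KR's Theorem~1 is the case $a=1$, $\alpha\le0.31$. Their Remark~1 reports
numerical evidence for the remaining values of $\alpha$, which
Theorem~\ref{thm} now covers. For example, $\alpha=1/2$ shows that
$\max_k|\cR_k\cap\cH_0|/(1+np_{(k)})$ is at most $1.32$ with probability at
least one half.
\end{remark}

\subsection{The two ingredients of the proof}

The first lemma is the argument of Section~\ref{sec:ill} for general $n$. It is
a version of Lemma~2 of \citet{R24}, and we prove it directly.

\begin{lemma}\label{lem:volume}
Let $X$ be uniform on the cube $[0,n]^n$, and let $u_1\le\dots\le u_n\le n$ be
real numbers. Suppose there is $\mu>0$ such that
\begin{equation}\label{growth}
(1+\mu/u_k)^k\ge e^{\mu}/\alpha\quad\text{for every $k$ with }u_k>0 .
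\end{equation}
Then $\PP{X_{(k)}<u_k\textnormal{ for some }k\in[n]}\le\alpha$.
\end{lemma}

Here $e^\mu$ bounds the growth factor $(1+\mu/n)^n$ of the whole cube. The
second lemma supplies \eqref{growth} when the thresholds lie on the line
$k=c\,(a+u_k)$.

\begin{lemma}\label{lem:CS}
There is $\mu>0$ such that $(1+\mu/u)^{c(a+u)}\ge e^{\mu}/\alpha$ for all
$u>0$.
\end{lemma}

The value of $\mu$ is explicit and does not depend on $n$. For $\alpha=0.05$
and $a=1$, we have $c\approx2.16$ and $\mu\approx3.53$.

\section{Comparisons to earlier work}\label{sec:comp}

\subsection{Comparing with the Poisson argument}

KR first prove that, for $x\ge1.5$, the counting process of $n$ uniform
variables is no more likely to reach the line $x(1+nt)$ than a Poisson process
of rate $n$. To do so they condition on the hitting time, interpolate the
Poisson mass function with the Gamma function, apply bounds on the digamma
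function, and verify four auxiliary claims by calculus. They then invoke a
martingale bound for the Poisson process from \citet{KS19}. The condition
$x\ge1.5$ is the source of the restriction $\alpha\le0.31$.
Lemmas~\ref{lem:volume} and~\ref{lem:CS} replace all of these steps. We neither
use nor reprove the Poisson comparison.

\subsection{Comparing with other boundary crossing arguments}

Let $N_t$ count how many of $n$ independent standard uniform variables are at
most $t$. \citet{R24} shows that
\[
(1+\lambda)^{-n}(1+\lambda/t)^{N_t}
\]
is a reverse martingale with mean one, and obtains a curved envelope for $N_t$
from Doob's inequality. With $\lambda=\mu/n$, that envelope implies
Lemma~\ref{lem:volume}. Our proof of the lemma reads the martingale as a ratio
of volumes, so that disjointness of $n$ sets does the work of the maximal
inequality.

Reeve also shows that his envelope is concave. He places it under a line
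parallel to the mean $nt$, finding $\lambda$ by an implicit function and fixed
point argument. Lemma~\ref{lem:CS} is a tangent line inequality for a curve of
the same shape, but for the steeper line $c(a+nt)$. Once $(1+\lambda)^n$ is
bounded by $e^\mu$, the tangency can be solved in closed form, and
Cauchy--Schwarz verifies it without any differentiation.

Splitting a crossing event by its first or last crossing is a classical device.
Exact formulas for the probability of crossing a line go back to \citet{BT51}
for slope one, and to \citet{De59}, \citet{Dw59} and \citet{P59} for general
slopes. These are finite sums depending on $n$, which would still have to be
estimated to obtain \eqref{KR}. We do not use them.

\section{Conclusion}

KR's bound for the sorted path follows from a volume comparison and the
Cauchy--Schwarz inequality, at every confidence level. As in their theorem,
nothing is assumed about the non-null p-values, which may depend on the nulls
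in any way. For general $a$, the constant \eqref{constants} is the one KR
obtain for online testing in part~1 of their Theorem~4. Thus the sorted and
online paths admit the same constant over the same range of $a$ and $\alpha$.

\appendix

\section{Proof of Theorem~\ref{thm}}\label{app:thm}

Let $U_1,\dots,U_n$ be independent and uniform on $(0,1)$, and put
$X_j\equiv nU_j$. For $j\in\cH_0$, superuniformity implies that the quantile
function $Q_j$ of $p_j$ satisfies $Q_j(s)\ge s$. By independence,
$(Q_j(U_j))_{j\in\cH_0}$ has the law of the null p-values. Since
\eqref{envelope} involves only the nulls, we may assume that $p_j\ge U_j$ for
all $j\in\cH_0$.

Let $u_k\equiv k/c-a$ for $k\in[n]$. These thresholds increase, and they are
below $n$ because $c>1$. If $V(t)>c\,(a+nt)$ for some $t$, then $k\equiv V(t)$
lies in $[n]$ and
\[
X_{(k)}\le nt<u_k .
\]
Since $k=c\,(a+u_k)$ for every $k$, Lemma~\ref{lem:CS} gives \eqref{growth}. By
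Lemma~\ref{lem:volume}, the probability that $X_{(k)}<u_k$ for some $k$ is at
most $\alpha$. This proves \eqref{envelope}. Finally,
$|\cR_k\cap\cH_0|=V(p_{(k)})$ is an integer, so \eqref{fdpbound} follows. \qed

\section{Proofs of the supporting lemmas}\label{app:lem}

\begin{proof}[Proof of Lemma~\ref{lem:volume}]
Let $E_k$ be the set of $x\in\mathbb R^n$ for which $k$ is the largest index
with $x_{(k)}<u_k$. These sets are disjoint, and we must bound
$\sum_k\PP{X\in E_k}$. Terms with $u_k\le0$ vanish, so from now on $k$ ranges
over the indices with $u_k>0$.

Because the thresholds are nondecreasing, $x\in E_k$ if and only if exactly $k$
coordinates of $x$ are below $u_k$ and the other $n-k$, when sorted, are at
least $u_{k+1},\dots,u_n$ respectively. In the cube $[-s,n]^n$ with $s\ge0$,
the $k$ small coordinates therefore range freely over $[-s,u_k)$, and
\[
\vol\big(E_k\cap[-s,n]^n\big)=w_k\,(u_k+s)^k .
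\]
Here
$w_k\equiv\binom nk\vol\{y\in[u_k,n]^{n-k}:y_{(i)}\ge u_{k+i}\text{ for all }i\}$,
with $w_n\equiv1$, does not depend on $s$. Apply this identity with $s=0$, then
\eqref{growth}, and then the identity with $s=\mu$ together with disjointness:
\[
\sum_k\PP{X\in E_k}
=\frac1{n^n}\sum_k w_ku_k^k
\le\frac{\alpha e^{-\mu}}{n^n}\sum_k w_k(u_k+\mu)^k
\le\alpha e^{-\mu}\,\frac{(n+\mu)^n}{n^n}
\le\alpha .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:CS}]
Define the positive numbers
\[
A\equiv\int_0^\ell\frac{dy}{(1+y)^2},\qquad
B\equiv\int_0^\ell\frac{y\,dy}{(1+y)^2},\qquad
\mu\equiv\frac{LA}{B}.
\]
Then $A+B=\int_0^\ell(1+y)^{-1}dy=\log(1+\ell)$, so $ca(A+B)=L$ by
\eqref{constants}. Given $u>0$, put $v\equiv\ell u/\mu$, so that $\ell/v=\mu/u$
and $Av+B=B(a+u)/a$. The Cauchy--Schwarz inequality gives
\[
(A+B)^2=\left(\int_0^\ell\frac{dy}{1+y}\right)^{2}
\le\int_0^\ell\frac{dy}{v+y}\int_0^\ell\frac{v+y}{(1+y)^2}\,dy
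=\log\Big(1+\frac\mu u\Big)\cdot\frac{B(a+u)}{a}.
\]
Multiplying by $ca/B$, we obtain
\[
c\,(a+u)\log\Big(1+\frac\mu u\Big)\ge\frac{L(A+B)}{B}=\mu+L .
\]
Since $e^L=1/\alpha$, exponentiating proves the lemma.
\end{proof}

\end{document}
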